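\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Nk}{\mathcal N}

\begin{document}

\title{Bratteli diagrams of arbitrary rank: structure of ergodic measures and a criterion for mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ergodic tail invariant measures, finite or regular infinite, on an arbitrary Bratteli diagram. We show that each of them is extended from a simple uniquely ergodic vertex subdiagram, and that the subdiagrams of different measures are eventually disjoint. Neither finite rank nor telescoping is needed. We then give a necessary and sufficient condition, in terms of the heights and measures of towers, for a finite or countable family of ergodic measures to be strongly mixing under some order on some telescoping of the diagram. These results extend the structure theorem of Bezuglyi, Kwiatkowski, Medynets and Solomyak and replace their sufficient condition for the absence of mixing by an exact criterion. In particular, a Vershik map of rank $d$ has at most $d-1$ mixing probability measures, and minimal systems attain this bound for every $d\ge2$.
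\end{abstract}

\noindent{\small MSC: 37B05, 37A25, 37A20.}

\section{Introduction}

A Bratteli diagram determines an equivalence relation on its path space, and with it a set of invariant measures. An order on the diagram turns the equivalence classes into orbits of a Vershik map, and every minimal Cantor system arises in this way \cite{HPS92}. It is therefore natural to ask where in the diagram an ergodic measure lives, and which dynamical properties are forced on it before an order is chosen.

For diagrams of finite rank, both questions were studied by Bezuglyi, Kwiatkowski, Medynets and Solomyak \cite{BKMS13}. Their Theorem 3.3 says that ergodic measures are extensions from simple subdiagrams. After telescoping, the subdiagrams of the probability measures can be taken uniquely ergodic and pairwise disjoint. Their Theorem 7.2 says that no order on a diagram of exact finite rank is strongly mixing. They asked whether an aperiodic Vershik map of finite rank can be mixing at all.

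Supports of measures on general diagrams were later investigated in \cite{BKK15,ABKK17}. Uniquely ergodic supporting subdiagrams were found in \cite{BKK19} for a special class of diagrams of infinite rank; see \cite{BJKRS26} for recent work on measure extension. The non-mixing theorem, which has antecedents in \cite{K80,Ro84}, was strengthened to partial rigidity by Danilenko \cite{D16}. Donoso, Maass and Radi\'c \cite{DMR23} characterized partial rigidity of a given system in terms of return words, which depend on the order. On the side of existence, Creutz \cite{C26} found the exact word complexity at which mixing subshifts appear. Ormes \cite{Or97} realized any ergodic system with a compatible rational spectrum in a given strong orbit equivalence class. Neither construction keeps a prescribed diagram.

Our goal is to remove the finite rank assumption from the structure theorem and to decide exactly which diagrams can be made mixing. The paper contains the following results.

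In Section \ref{SecBasic} we fix the notation. In Section \ref{SecStructure} we prove that on \emph{any} Bratteli diagram every ergodic measure, finite or regular infinite, is extended from a simple uniquely ergodic subdiagram, and that these subdiagrams are eventually pairwise disjoint (Theorem \ref{ThmStructure}). The diagram is not telescoped, and it may have uncountably many ergodic measures.

In Section \ref{SecObstructions} we state the criterion for mixing (Theorem \ref{ThmMixing}) and prove its necessity. In finite rank it reads as follows. Let $\mu$ be a non-atomic ergodic probability measure, let $h_v$ be the height of the tower at a vertex $v$, and let $p_v$ be the measure of its base. Then some order on some telescoping makes $\mu$ mixing if and only if, at each level $V_n$, the heights of the towers of positive measure have greatest common divisor one, and
\[
\liminf_{n\to\infty}\ \frac{\sum_{v\in V_n}h_v\,p_v^2}{\sum_{v\in V_n}p_v}=0 .
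\]
In infinite rank the ratio has to be replaced by a finer quantity, which also records how many different heights occur. For infinite measures there is no obstruction.

Sections \ref{SecModels} and \ref{SecConstruction} contain the proof of sufficiency. Its starting point is Ornstein's idea of random spacers \cite{O72}. Mixing is obtained from approximations that are uniform in time, in the spirit of Tikhonov's metric \cite{T07}. The difficulty here is that all heights and multiplicities are prescribed, while neither the number of towers nor the ratios of their heights are bounded.

In Section \ref{SecFinite} we return to finite rank. We obtain the sharp bound $d-1$ for the number of mixing measures in rank $d$, so the question of \cite{BKMS13} has an affirmative answer already in rank two. We show that a Sturmian system is orbit equivalent to a mixing system of rank two exactly when its slope has unbounded partial quotients. We also show that telescoping cannot be omitted from the criterion.

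\section{Bratteli diagrams: notation and basic facts}\label{SecBasic}

\subsection{Diagrams and subdiagrams}

Let $B$ be a Bratteli diagram with finite levels $V_0=\{v_0\},V_1,V_2,\dots$ and path space $X_B$. We write $v_n(x)$ for the vertex of a path $x$ at level $n$. For $v\in V_n$, let $E(v_0,v)$ be the set of paths from $v_0$ to $v$, and let $h_v=|E(v_0,v)|$. The \emph{tower} $X_v=\{x:v_n(x)=v\}$ is the union of the cylinders $[e]$, $e\in E(v_0,v)$. For $w\in V_N$ with $N>n$, the number of paths from $v$ to $w$ is denoted by $f_{w,v}$. If $A$ is a union of cylinders of length at most $N$, we put
\[
h_w(A)=|\{e\in E(v_0,w):[e]\subset A\}| .
\]
The diagram is \emph{simple} if every vertex is joined to all vertices of some later level.

Suppose that $U_n\subset V_n$ and that $Y=\{x:v_n(x)\in U_n\text{ for all }n\}$ is non-empty. Keep the vertices visited by paths of $Y$, together with all edges between them. The result is a Bratteli diagram with path space $Y$. We call it a (vertex) \emph{subdiagram}.

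\subsection{Invariant measures}

All measures on $X_B$ are Borel and invariant under the tail equivalence relation. They are also assumed to be \emph{regular}, that is, finite and non-zero on some clopen set. Proportional measures are identified, and finite measures are normalized. The common measure of the cylinders in $X_v$ is denoted by $p_v\in[0,\infty]$. Note that $p_w>0$ and $h_w(A)>0$ imply $\mu(A)>0$.

Let $\mu$ be ergodic and $0<\mu(Y)<\infty$. Then $\mu|_Y$ is ergodic for the tail relation on $Y$. Moreover, $\mu$ is the \emph{extension} of $\mu|_Y$: it is the only invariant measure which is concentrated on the saturation of $Y$ and agrees with $\mu|_Y$ on $Y$.

We use the following ratio form of the ergodic theorem of Vershik and Kerov \cite{VK81}.

\begin{lemma}\label{LemErgodic}
Let $\mu$ be ergodic, and let $A,C$ be clopen sets with $0<\mu(C)<\infty$. Then for $\mu$-a.e.\ $x$
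\[
\lim_{N\to\infty}\frac{h_{v_N(x)}(A)}{h_{v_N(x)}(C)}=\frac{\mu(A)}{\mu(C)}\in[0,\infty].
\]
If $\mu$ is non-atomic, then $h_{v_N(x)}(C)\to\infty$ a.e.
\end{lemma}

\begin{proof}
Suppose that $\mu(A)<\infty$, and restrict $\mu$ to $A\cup C$. The conditional probability of $A$, given the edges $(x_k)_{k>N}$, is $h_{v_N(x)}(A)/h_{v_N(x)}(A\cup C)$. By ergodicity and the reverse martingale theorem, it tends to $\mu(A)/\mu(A\cup C)$. The same applies to $C$. This gives the formula a.e.\ on $A\cup C$, and hence a.e.\ on $X_B$ by tail invariance.

Almost every path is equivalent to a path of $C$, and so lies in a cylinder of finite measure. Therefore a clopen set of infinite measure has clopen subsets of arbitrarily large finite measure. This settles the case $\mu(A)=\infty$.

Finally, if $\mu(A)>0$, then $h_{v_N(x)}(A)\ge1$ eventually, whence $\liminf h_{v_N(x)}(C)\ge\mu(C)/\mu(A)$. If $\mu$ is non-atomic, $\mu(A)$ can be arbitrarily small.
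\end{proof}

\subsection{Vershik map}

An \emph{order} on $B$ is a linear order on the edges entering each vertex. It enumerates the cylinders of $X_v$ lexicographically as \emph{floors} $0,\dots,h_v-1$. The \emph{Vershik map} $T$ sends a non-maximal path to its successor. An order on a simple diagram is \emph{proper} if it has just one maximal and one minimal infinite path. In that case $T$ extends to a minimal homeomorphism \cite{HPS92}. The \emph{topological rank} of a minimal Cantor system is the least $d$ for which it has such a model with $|V_n|\le d$ for all $n$.

A tail class contains at most one maximal and one minimal path. So these paths form a null set for every non-atomic ergodic $\mu$, and $T$ is an ergodic automorphism of $(X_B,\mu)$ for any order. A probability measure $\mu$ is \emph{mixing} if $\mu(A\cap T^{-t}A')\to\mu(A)\mu(A')$ as $t\to\infty$ for all measurable $A,A'$. An infinite measure is \emph{mixing} (of zero type) if $\mu(A\cap T^{-t}A')\to0$ for all $A,A'$ of finite measure.

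Let $\A_n=\{(v,i):v\in V_n,\ 0\le i<h_v\}$, and let $\xi_n(x)\in\A_n$ record the tower and the floor of $x$. The word $(v,0)\dots(v,h_v-1)$ is called the \emph{tile} $v$. Let $n<N$ be consecutive levels of a telescoping. An order at $w\in V_N$ yields a word of length $h_w$ over $\A_n$, consisting of $f_{w,v}$ copies of each tile $v\in V_n$. Every arrangement of these tiles comes from an order. Denote the $i$-th letter of this word by $\varphi(w,i)$. Then $\varphi:\A_N\to\A_n$ satisfies $\xi_n=\varphi\circ\xi_N$.

\section{Structure of Ergodic Measures}\label{SecStructure}

In this section the measures may have atoms. We first treat a single probability measure.

\begin{proposition}\label{PropOne}
Let $\mu$ be an ergodic probability measure on a Bratteli diagram, and let $0<\e<1$. There is a simple uniquely ergodic subdiagram whose path space $Y$ satisfies $\mu(Y)>1-\e$.
\end{proposition}

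\begin{proof}
Put $n_0=0$ and $G_0=V_0$. Given $n_k$, consider for $N>n_k$ the set of $w\in V_N$ such that $p_w>0$ and
\begin{equation}\label{EqTypical}
\Big|\frac{h_w(A)}{h_w}-\mu(A)\Big|\le2^{-k-1}\mu(A)\quad\text{for all cylinders $A$ of length $n_k$.}
\end{equation}
If $\mu(A)=0$, the inequality follows from $p_w>0$. By Lemma \ref{LemErgodic}, we can choose $N=n_{k+1}$ so that the towers of these vertices have total measure greater than $1-2^{-k-1}\e$. Let $G_{k+1}$ be the set of these vertices. Put
\[
Y_k=\{x:v_{n_j}(x)\in G_j\text{ for }j\le k\},\qquad Y=\bigcap_kY_k .
\]
Then $Y$ is the path space of a subdiagram $S$, and $\mu(Y)>1-\e$.

Let $w$ be a vertex of $S$ at level $n_{k+1}$. A path $e\in E(v_0,w)$ lies in $S$ if and only if $[e]\subset Y_k$, since it can then be continued along a path of $Y$ through $w$. Hence, if $\nu$ is an invariant probability measure of $S$ and $A$ is a cylinder of length at most $n_k$, then $\nu(A\cap Y)$ is an average of the numbers $h_w(A\cap Y_k)/h_w(Y_k)$. By (\ref{EqTypical}), they all equal $(1+O(2^{-k}))\mu(A\cap Y_k)/\mu(Y_k)$. Letting $k\to\infty$, we get $\nu=\mu|_Y/\mu(Y)$.

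If $e$ is a path of $S$ ending at level $n_k$, then $[e]\subset Y_k$ and $\mu([e])>0$. By (\ref{EqTypical}), $h_w([e])>0$ for every vertex $w$ of $S$ at level $n_{k+1}$. Thus $e$ continues to $w$ inside $S$, and $S$ is simple.
\end{proof}

\begin{theorem}\label{ThmStructure}
Let $B$ be an arbitrary Bratteli diagram. To every ergodic measure $\mu$, finite or regular infinite, one can assign a subdiagram $B_\mu$, with levels $W_n(\mu)\subset V_n$ and path space $Y_\mu$, so that the following hold.

(1) $B_\mu$ is simple and uniquely ergodic, and $0<\mu(Y_\mu)<\infty$. Thus $\mu$ is the extension of the unique invariant measure of $B_\mu$, and $\mu$-a.e.\ path satisfies $v_n(x)\in W_n(\mu)$ for all large $n$.

(2) If $\mu\ne\nu$, then $W_n(\mu)\cap W_n(\nu)=\emptyset$ for all large $n$.

(3) If $\mu$ is a probability measure, $\mu(Y_\mu)$ can be made as close to $1$ as desired.

In particular, the number of ergodic measures is at most $\liminf|V_n|$ when this limit is finite.
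\end{theorem}

\begin{proof}
(I) Choose a tower $C$ with $0<\mu(C)<\infty$. If $\mu$ is finite, take $C=X_{v_0}=X_B$. There are countably many clopen sets $A$. By Egorov's theorem, there is a set $K\subset C$ of measure arbitrarily close to $\mu(C)$ on which, for each $A$, the convergence in Lemma \ref{LemErgodic} is uniform in the compact space $[0,\infty]$. We may assume that $p_{v_n(x)}>0$ for all $x\in K$ and all $n$. Put $U_n=v_n(K)$. For every choice of $w_j\in U_{N_j}$ with $N_j\to\infty$, we have
\begin{equation}\label{EqUniform}
h_{w_j}(A)/h_{w_j}(C)\to\mu(A)/\mu(C)\quad\text{for all clopen }A .
\end{equation}
The subdiagram defined by $(U_n)$ has a path space $Y'$ with $K\subset Y'\subset C$. Applying Proposition \ref{PropOne} to this subdiagram and the normalized measure $\mu|_{Y'}$, we obtain $B_\mu$. It satisfies (1) and (3), and $W_n(\mu)\subset U_n$.

(II) Let $C'$ be the tower chosen for $\nu$. Suppose that $w_j\in W_{N_j}(\mu)\cap W_{N_j}(\nu)$ with $N_j\to\infty$. For large $j$, both $h_{w_j}(C)$ and $h_{w_j}(C')$ are positive, and $X_{w_j}$ has positive measure for both $\mu$ and $\nu$. Hence $\mu(C')>0$ and $\nu(C)>0$. By (\ref{EqUniform}) for the two measures, the ratio $h_{w_j}(C')/h_{w_j}(C)$ and its reciprocal both have non-zero limits. So its limit $c$ lies in $(0,\infty)$. Using (\ref{EqUniform}) again, we get
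\[
\mu(A)/\mu(C)=c\,\nu(A)/\nu(C')\quad\text{for all clopen }A .
\]
Thus $\mu|_C$ and $\nu|_C$ are proportional finite non-zero measures. Their extensions $\mu$ and $\nu$ are then proportional as well.
\end{proof}

\begin{remark}
(1) If $\liminf|V_n|<\infty$, one can also keep the towers of $B_\mu$ bounded below in measure along a sequence of levels, as in \cite{BKMS13}. In step (I), take levels along which the number of towers of $Y'$ is constant and their normalized measures converge. Let $\delta>0$ be smaller than all non-zero limits. Thin out the levels until the towers with limit zero have total measure less than $\delta/4$ and each of the others has measure greater than $\delta$. Delete the vertices of the former, and apply Proposition \ref{PropOne} with $\e\le\delta/4$. The remaining towers retain measure at least $\delta/2$.

(2) For probability measures and bounded $|V_n|$, separation without telescoping goes back to Blackwell's work on non-homogeneous Markov chains \cite{Bl45}; see also \cite{S08}.
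\end{remark}

\section{Obstructions to Strong Mixing}\label{SecObstructions}

From now on all measures are non-atomic. Let $\mu$ be an ergodic probability measure. For $v\in V_n$ put
\[
\beta_n=\sum_{u\in V_n}p_u,\qquad \lambda(v)=\frac{p_v}{\beta_n},\qquad m(v)=h_vp_v=\mu(X_v).
\]
Both $\lambda$ and $m$ are probability distributions on $V_n$. The first weighs a tower by the frequency of visits to it, and the second by the time spent in it. By Lemma \ref{LemErgodic}, $\beta_n=\int h_{v_n(x)}^{-1}\,d\mu\to0$. Let
\[
V_n^+=\{v\in V_n:p_v>0\},\qquad g_n(\mu)=\gcd\{h_v:v\in V_n^+\}.
\]
All edges entering $V_{n+1}^+$ start in $V_n^+$, so $g_n$ divides $g_{n+1}$.

\begin{definition}
The set of vertices of \emph{$\e$-rare height} is
\[
D_n(\e)=\big\{u\in V_n:\ \lambda\{u'\in V_n:h_{u'}=h_u\}\le\e\big\}.
\]
The \emph{defect} $\Delta_n(\mu)$ is the infimum of those $\e>0$ for which
\begin{equation}\label{EqDefect}
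\lambda(v)\le\e+\lambda(D_n(\e))\quad\text{for every $v\in V_n$ with $m(v)\ge\e$.}
\end{equation}
\end{definition}

Informally, a small defect means that there are enough towers of rare height to separate successive visits to any large tower. Condition (\ref{EqDefect}) is preserved when $\e$ increases, so it holds for all $\e>\Delta_n$.

The ratio in the Introduction is $\kappa_n(\mu)=\sum_{v\in V_n}m(v)\lambda(v)$. If $\e^2\ge\kappa_n$, then $m(v)\ge\e$ implies $\lambda(v)\le\e$, and (\ref{EqDefect}) holds. Conversely, splitting the sum according to whether $m(v)\ge\e$, we see that (\ref{EqDefect}) gives
\begin{equation}\label{EqKappaBound}
\kappa_n\le2\e+\lambda(D_n(\e)).
\end{equation}
Since $\lambda(D_n(\e))\le|V_n|\e$, it follows that
\begin{equation}\label{EqCompare}
\Delta_n^2\le\kappa_n\le(|V_n|+2)\Delta_n .
\end{equation}

\begin{theorem}\label{ThmMixing}
Let $B$ be an arbitrary Bratteli diagram. Let $\M$ be a finite or countable family of non-atomic ergodic measures, finite or regular infinite, and let $\M_1$ be the set of probability measures in $\M$. The following are equivalent.

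(a) Some telescoping of $B$ has an order whose Vershik map is mixing for every $\mu\in\M$.

(b) $g_n(\mu)=1$ for all $n$ and all $\mu\in\M_1$, and there is an infinite set $\Nk$ of levels such that $\Delta_n(\mu)\to0$ along $\Nk$ for every $\mu\in\M_1$.

If (b) holds, the levels of the telescoping can be taken from $\Nk$. If, in addition, $B$ is simple, the order can be taken proper.
\end{theorem}

The implication (a)$\Rightarrow$(b) follows from the next proposition, applied to the telescoped diagram, and from the divisibility $g_n\mid g_{n+1}$. The argument in part (2) belongs to the same family of return time arguments as those of \cite{K80,BKMS13,D16,DMR23}.

\begin{proposition}\label{PropNecessary}
Let $\mu$ be an ergodic probability measure, and let $T$ be the Vershik map of any order on $B$.

(1) The number $e^{2\pi i/g_n}$ is an eigenvalue of $T$ for every $n$.

(2) If $\limsup\Delta_n>\e>0$, there are times $t_j\to\infty$ such that
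\[
\liminf_j\mu(A\cap T^{-t_j}A)\ge c\,\mu(A),\qquad c=\tfrac12\e^2(1+2/\e)^{-1/\e},
\]
for all measurable $A$. In particular, $T$ is not mixing.
\end{proposition}

\begin{proof}
(1) The function equal to $e^{2\pi ik/g_n}$ on the $k$-th floor of every tower of level $n$ is an eigenfunction.

(2) Let $\Delta_n>\e$ and $D=D_n(\e)$. There is $v\in V_n$ with $m(v)\ge\e$ and $\lambda(v)>\e+\lambda(D)$. Let $\Gamma$ be the base of $X_v$, with the normalized measure $\PP$. For $x\in\Gamma$, let $k_u(x)$ be the number of passages through $X_u$ before the first return to $\Gamma$. The return time is $\sum_uk_uh_u$, and $\EE k_u=p_u/p_v$ by the Kac formula. Therefore
\[
\PP\Big(\sum_{u\in D}k_u\ge1\Big)\le\frac{\lambda(D)}{\lambda(v)},\qquad
\PP\Big(\sum_{u\in V_n}k_u>\frac2\e\Big)\le\frac{\e}{2\lambda(v)} .
\]
With probability at least $\e/2$, neither event occurs. The heights outside $D$ take fewer than $1/\e$ values. So, when neither event occurs, the return time takes at most $(1+2/\e)^{1/\e}$ values. One of them, say $t$, has probability at least $c/\e$. Note that $t\ge h_v\ge\e/\beta_n$.

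It follows that a proportion at least $c/\e$ of each floor of $X_v$ returns to that floor at time $t$. For a union $A$ of cylinders of length $n$, this gives
\[
\mu(A\cap T^{-t}A)\ge(c/\e)\,p_vh_v(A)\ge c\,h_v(A)/h_v .
\]
Now fix a clopen $A$ and let $n\to\infty$ through such levels. Then $t\to\infty$. Since $m(v)\ge\e$, Lemma \ref{LemErgodic} implies $h_v(A)/h_v\to\mu(A)$. The inequality extends to measurable sets by approximation. It contradicts mixing when $0<\mu(A)<c$.
\end{proof}

On a diagram of exact finite rank, $\kappa_n\ge\min_vm(v)$ is bounded below along a subsequence. Thus Proposition \ref{PropNecessary} and (\ref{EqCompare}) contain \cite[Theorem 7.2]{BKMS13}. The following example shows that in infinite rank $\Delta_n$ cannot be replaced by $\kappa_n$.

\begin{example}
Fix $0<\theta<1$. We build a simple diagram with $|V_n|=n+1$ whose heights at level $n\ge1$ are consecutive integers greater than $n^2$. We also require that every row $(f_{w,v})_{v\in V_n}$, $w\in V_{n+1}$, is after normalization within $n^{-2}$ in $\ell^1$ of
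\[
\Big(\theta,\frac{1-\theta}n,\dots,\frac{1-\theta}n\Big).
\]
For the first row, take the integer parts of a large multiple of this vector. To get the other rows, replace $1,\dots,n+1$ edges from a vertex of height $h$ by edges from the vertex of height $h+1$.

For any ergodic measure, $\lambda$ is an average of the normalized rows, and $m(v)/\lambda(v)\to1$ uniformly. Hence $\kappa_n\to\theta^2$, whereas $\Delta_n\to\max(0,2\theta-1)$. By Theorem \ref{ThmMixing}, some telescoping has a mixing order if and only if $\theta\le1/2$.
\end{example}

\section{Random Concatenation of Towers}\label{SecModels}

Throughout this section, $\mu$ is an ergodic probability measure with $g_n=1$ for all $n$. We write $p$ for the probability distribution $p(v,i)=p_v$ on $\A_n$.

\begin{definition}
Consider a random non-empty concatenation of tiles from $V_n^+$, called a \emph{block}, which takes finitely many values. Assume that the expected number $e_v$ of tiles $v$ in the block is proportional to $p_v$, and that the possible lengths of the block have greatest common divisor one. The stationary $\A_n$-valued process $Z=(Z_t)_{t\in\Z}$ obtained by concatenating independent blocks is called a \emph{model at level $n$}.
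\end{definition}

More precisely, the pair (current block, position in it) is a finite irreducible aperiodic Markov chain, and $Z$ is read from its stationary version. The law of $Z_0$ is $p$. The law $\omega_t$ of $(Z_0,Z_t)$ tends to $p\otimes p$ as $t\to\infty$. A model always exists: the \emph{independent model} has as its block a single tile with law $\lambda$.

For $s\ge1$ and $v,v'\in V_n^+$, put
\[
r_s(v,v')=\PP\big(Z_s=(v',0)\mid Z_0=(v,0)\big),\qquad
\gamma(Z)=\sup_{s\ge1}\sum_{v\in V_n^+}m(v)\,r_s(v,v).
\]
The number $\gamma$ measures how often a shift can align a tile with another copy of itself. To make it small, we need an estimate for renewal sequences.

\begin{lemma}\label{LemRenewal}
Let $\ell_1,\ell_2,\dots$ be independent identically distributed positive integers with $\PP(\ell_1=k)\le\theta$ for all $k$. For every $s\ge1$, the probability $u(s)$ that some partial sum equals $s$ is at most $2\sqrt\theta$.
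\end{lemma}

\begin{proof}
Call $k$ large if $\PP(\ell_1\ge k)\le\sqrt\theta$. Then $\ell_1$ is large with probability at most $\sqrt\theta$. Reversing the order of the steps shows that reaching $s$ with a large last step is as likely as reaching $s$ with a large first step. So this event has probability at most $\sqrt\theta$.

If $k$ is not large, then $\PP(\ell_1=k)\le\sqrt\theta\,\PP(\ell_1\ge k)$. With $u(0)=1$, the probability of reaching $s$ with a last step that is not large is therefore at most
\[
\sqrt\theta\sum_{k=1}^su(s-k)\,\PP(\ell_1\ge k).
\]
The sum equals one, since its $k$-th term is the probability that $s-k$ is the last partial sum smaller than $s$.
\end{proof}

\begin{proposition}\label{PropModel}
If $\e=\Delta_n+\beta_n<1$, there is a model $Z$ at level $n$ such that
\[
\gamma(Z)\le14\,\e^{1/3}\qquad\text{and}\qquad r_s(v,v')\le2\beta_n^{-2}p_{v'}\quad\text{for all }s,v,v' .
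\]
\end{proposition}

\begin{proof}
Condition (\ref{EqDefect}) holds for this $\e$. Put $D=D_n(\e)$ and $\delta=\lambda(D)$.

(I) If $\delta\le\e^{1/3}$, take the independent model. Then $r_s(v,v')\le\lambda(v')=p_{v'}/\beta_n$, and $\gamma\le\kappa_n\le3\e^{1/3}$ by (\ref{EqKappaBound}).

(II) Let $\delta>\e^{1/3}$, and put $c_v=\lambda(v)/\delta$. With probability $\e$, the block is a single tile with law $\lambda$. Otherwise it starts with a tile of $D$, chosen with the probabilities $(c_v)_{v\in D}$, and continues with $N_v$ copies of each $v\notin D$ in a fixed order. Here $N_v\in\{\lfloor c_v\rfloor,\lceil c_v\rceil\}$ has mean $c_v$, and all choices are independent. We have $e_v=\e\lambda(v)+(1-\e)c_v$, so this defines a model, and $(1-\e)c_v\le e_v\le c_v$.

In a block of the second kind, the height of the first tile takes each value with probability at most $\e/\delta$. Hence the length of a block takes each value with probability at most $\theta=2\e/\delta$. Let $u(\cdot)$ be the renewal sequence of the block lengths, with $u(0)=1$ and $u(k)=0$ for $k<0$. Let $e_v(j)$ be the probability that a tile $v$ starts at position $j$ of a block, so that $\sum_je_v(j)=e_v$.

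Condition on $Z_0=(v,0)$. The law of the current block is then weighted by its number of tiles $v$, and the tile at time $0$ is uniform among these. The subsequent blocks are independent and have the original law. If the next block starts at time $b$, the probability that a tile $v'$ of a subsequent block starts at $s$ is $\sum_je_{v'}(j)\,u(s-b-j)$. By Lemma \ref{LemRenewal}, this is at most
\begin{equation}\label{EqLater}
\min\Big(c_{v'},\ \max_je_{v'}(j)+2\sqrt\theta\,c_{v'}\Big).
\end{equation}

Next consider the probability that the current block contains a later tile $v'$. It is zero if $v'\in D$. If $v'\notin D$ and $v'\ne v$, it is at most $c_{v'}$, by the independence of $N_{v'}$ from the other choices. If $v'=v\notin D$, it is zero for $c_v\le1$, and for $c_v>1$ it equals
\begin{equation}\label{EqSame}
(1-\e)(c_v-1)/e_v\le c_v-1 .
\end{equation}
In all cases we obtain $r_s(v,v')\le2c_{v'}=2p_{v'}/(\delta\beta_n)$. Since $\delta\ge\e\ge\beta_n$, the second assertion follows.

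(III) We estimate $\gamma$ for this model. As $r_s(v,v)\le2\lambda(v)/\delta$, the vertices with $m(v)<\e$ or $\lambda(v)\le\e$ contribute at most $4\e/\delta$. Any other vertex $v$ lies outside $D$ and satisfies $c_v\le1+\e/\delta\le2$, by (\ref{EqDefect}). Given all the multiplicities, at most $N_v$ values of the first height put a tile $v$ at position $j$. Thus $e_v(j)\le\e+c_v\e/\delta\le3\e/\delta$. Now (\ref{EqLater}) and (\ref{EqSame}) give $r_s(v,v)\le4\e/\delta+4\sqrt{2\e/\delta}$. Since $\e/\delta\le\e^{2/3}$, we conclude that $\gamma\le(8+4\sqrt2)\e^{1/3}\le14\e^{1/3}$.
\end{proof}

We also need a standard concentration inequality for Markov chains; compare \cite{M96}.

\begin{lemma}\label{LemConcentration}
Fix a model. Let $(Z^w_i)_{i\ge0}$, with $w$ in a finite set, be read from independent copies of its Markov chain, all started at a fixed state. Let $F$ be a function of at most $k$ of the variables $Z_i^w$ which changes by at most $2$ when one variable is changed. Then
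\[
\PP(|F-\EE F|\ge y)\le2\exp(-cy^2/k),
\]
where $c>0$ depends only on the model.
\end{lemma}

\begin{proof}
There is $\tau<\infty$ such that copies of the chain started at any two states can be coupled to disagree at most $\tau$ times on average. Reveal the relevant states one at a time, chain by chain and in order of time. By the coupling, each step changes the conditional expectation of $F$ by at most $2\tau$. Azuma's inequality gives the claim with $c=1/(8\tau^2)$.
\end{proof}

\section{Construction of Mixing Orders}\label{SecConstruction}

We fix the sets $W_n(\mu)$ of Theorem \ref{ThmStructure}. Each measure will prescribe the order only at its own vertices. This allows us to treat many measures at once.

\subsection{Probability measures}

The main step is to reproduce the correlations of a given model, at all times simultaneously, by a model at a later level.

\begin{proposition}\label{PropStep}
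Let $\mu$ be an ergodic probability measure with $g_n=1$ for all $n$ and $\Delta_N\to0$ along $\Nk$. Let $Z$ be a model at level $n$ with laws $\omega_t$, let $v_*\in V_n^+$, and let $\zeta>0$. For all large $N\in\Nk$, there are a model $Z'$ at level $N$ with laws $\omega_t'$, a set $W\subset W_N(\mu)$, and orders at the vertices of $W$ with the following properties.

(1) The word of each $w\in W$ begins and ends with the tile $v_*$.

(2) For any orders at the remaining vertices of $V_N$,
\[
\sup_{t\ge0}\|(\varphi\times\varphi)_*\omega'_t-\omega_t\|_1\le\zeta .
\]
\end{proposition}

\begin{proof}
(I) \emph{Notation.} Fix $0<\eta<1/2$. Below, $o(1)$ denotes a quantity that tends to zero as $N\to\infty$ in $\Nk$, uniformly in $t$. Take $Z'$ from Proposition \ref{PropModel}, so that $\gamma(Z')=o(1)$. From now on $r_s$ refers to $Z'$. Put $\beta=\beta_N$ and $L=\lceil\beta^{-1/2}\rceil$. Then
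\begin{equation}\label{EqShort}
m\{w\in V_N:h_w<L\}\le L\beta=o(1).
\end{equation}
For $a,b\in\A_n$, consider the test function $G(y,y')=1_{\{y=a,\,y'=b\}}-p(a)p(b)$, and put $\rho_t=\EE G(Z_0,Z_t)$. The number of test functions does not depend on $N$, and $\eta$ is arbitrary. So for (2) it suffices to prove, for each $G$, that
\begin{equation}\label{EqGoal}
|\EE G(\varphi Z_0',\varphi Z'_t)-\rho_t|\le7\eta+o(1).
\end{equation}

Choose $M$ such that, after $M$ or more steps from any state, the chain of $Z$ gives every event its stationary probability up to $\eta/2$. Then $|\rho_t|\le\eta$ for $t>M$. For each $w\in V_N$, run an independent copy of this chain from a fixed state at which $Z$ reads $(v_*,0)$. Let $\psi(w,i)\in\A_n$ be the letter it reads at time $i\ge0$.

(II) \emph{Choice of a sample.} We define three exceptional sets, all depending on $\psi$.

Put $\ell_w=\lfloor(1-\eta)h_w\rfloor$. Call $w$ \emph{fit} if $w\in W_N(\mu)$, $h_w\ge L$, and for each $v\in V_n^+$ fewer than $f_{w,v}$ tiles $v$ of $\psi(w,\cdot)$ start before time $\ell_w$. By Lemma \ref{LemErgodic}, outside a set of vertices of $m$-measure $o(1)$ we have $f_{w,v}>(1-\eta/2)p_vh_w$ for all $v\in V_n^+$. By the law of large numbers, the number of sampled tiles $v$, divided by $h_w$, tends to $(1-\eta)p_v$ in probability as $h_w\to\infty$. Together with (\ref{EqShort}) and Theorem \ref{ThmStructure}(1), this gives $\EE\,m(\text{not fit})=o(1)$.

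Call $w$ \emph{irregular} if, for some $G$ and some $0\le t<h_w$,
\[
\Big|\sum_{0\le i<h_w-t}\big(G(\psi(w,i),\psi(w,i+t))-\rho_t\big)\Big|>2\eta h_w+M .
\]
Each term is bounded by $1$, and the terms with $i\ge M$ have expectation at most $\eta$ in absolute value. By Lemma \ref{LemConcentration}, $w$ is irregular with probability at most $2|\A_n|^2h_w\exp(-c\eta^2h_w)$. By (\ref{EqShort}), $\EE\,m(\text{irregular})=o(1)$.

Call a pair $((w,i),(w',i'))\in\A_N^2$ \emph{near} if $w=w'$ and $|i-i'|\le M$. Call it \emph{bad} if it is not near and, for some $G$,
\begin{equation}\label{EqWindow}
\Big|\sum_{0\le k<L}G\big(\psi(w,i+k),\psi(w',i'+k)\big)\Big|>2\eta L+M .
\end{equation}
For a pair that is not near, the terms with $k\ge M$ have expectation at most $\eta$ in absolute value. By Lemma \ref{LemConcentration}, any given pair is bad with probability at most $2|\A_n|^2\exp(-c\eta^2L/2)$. This is $o(\beta^2)$, since $\beta^{-2}\le L^4$.

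We can therefore fix a sample $\psi$ for which
\begin{equation}\label{EqSample}
m(\text{not fit})+m(\text{irregular})+\beta^{-2}(p\otimes p)(\text{bad})=o(1).
\end{equation}
In the rest of the proof, only $Z'$ is random.

(III) \emph{The order.} Let $W$ be the set of fit vertices. For $w\in W$, list first the tiles of $\psi(w,\cdot)$ that start before $\ell_w$. Then list the unused tiles, ending with $v_*$. This is possible because $w$ is fit, and it gives (1). Moreover, $\varphi(w,i)=\psi(w,i)$ for $i<\ell_w$. Whatever the remaining orders are,
\[
p\{\varphi\ne\psi\}\le m(\text{not fit})+\eta+\beta=\eta+o(1).
\]
Both $Z_0'$ and $Z'_t$ have law $p$. So replacing $\varphi$ by $\psi$ in (\ref{EqGoal}) costs at most $2\eta+o(1)$.

(IV) \emph{Two times in the same tile.} Let $S$ be the event that the times $0$ and $t$ lie in the same occurrence of a tile of $Z'$. Then
\[
\EE\big[(G(\psi Z_0',\psi Z_t')-\rho_t)1_S\big]
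=\sum_wp_w\sum_{0\le i<h_w-t}\big(G(\psi(w,i),\psi(w,i+t))-\rho_t\big).
\]
The absolute value of this is at most $2\eta+M\beta+m(\text{irregular})=2\eta+o(1)$. A tile starts at any given time with probability $\beta$. So for $t\le M$ we have $\PP(S^c)\le M\beta$, and (\ref{EqGoal}) follows in this case.

(V) \emph{Two times in different tiles.} Let $t>M$. Let $I_k$ be the indicator of the event that $k$ and $t+k$ lie in different occurrences of tiles. By stationarity,
\[
J:=\EE\big[G(\psi Z_0',\psi Z_t')1_{S^c}\big]=\EE\,\frac1L\sum_{0\le k<L}G(\psi Z_k',\psi Z_{t+k}')I_k .
\]
Outside an event of probability at most $2L\beta$, no tile starts in $(0,L)$ or in $(t,t+L)$. Then all $I_k$ equal $1_{S^c}$, and on $S^c$ the sum is the one in (\ref{EqWindow}) for the pair $(Z_0',Z_t')$. Hence
\[
|J|\le2L\beta+2\eta+M/L+\PP(S^c,\text{ the pair is near})+\PP(S^c,\text{ the pair is bad}).
\]

On $S^c\cap\{Z_0'=(w,i),\,Z_t'=(w',i')\}$, a tile $w$ starts at time $-i$, and a tile $w'$ starts $s=t+i-i'\ge1$ steps later. This event has probability at most $p_wr_s(w,w')$. By Proposition \ref{PropModel} and (\ref{EqSample}),
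\[
\PP(S^c,\text{ bad})\le2\beta^{-2}(p\otimes p)(\text{bad})=o(1),
\]
\[
\PP(S^c,\text{ near})\le\sum_{|j|\le M}\ \sum_{w\in V_N^+}h_wp_w\,r_{t+j}(w,w)\le(2M+1)\gamma(Z')=o(1).
\]
Thus $|J-\rho_t\PP(S^c)|\le3\eta+o(1)$. Adding the errors from (III) and (IV), we obtain (\ref{EqGoal}).
\end{proof}

\subsection{Infinite measures}

Let $\mu$ be an infinite ergodic measure. Call a vertex $v$, and its tile, \emph{finite} if $0<p_v<\infty$. Let $\Phi_n$ be the union of the towers of the finite vertices of $V_n$. These sets have finite measure and increase to $X_B$ modulo null sets.

\begin{proposition}\label{PropInfinite}
Fix $n$ and $\zeta>0$. For all large $N$, there are orders at some vertices of $W_N(\mu)$ such that the following holds for any orders at the other vertices of $V_N$. For $t\ge1$, let $\Omega_t$ be the union of the floors $(w,y)$ with $y+t<h_w$ for which the positions $y$ and $y+t$ lie in two different occurrences of finite tiles of level $n$. Then $\mu(\Omega_t)\le\zeta$ for all $t$.
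\end{proposition}

\begin{proof}
We may assume that $\Phi_n\ne\emptyset$. Choose $u\in V_n$ with $p_u=\infty$. Let $H$ be the largest height at level $n$, and let $K$ and $R_0$ be large integers. Let $R_w$ be the number of finite tiles in the word of $w\in V_N$. Consider the vertices $w\in W_N(\mu)$ with $R_w\ge R_0$ and $f_{w,u}\ge2KR_w$. By Lemma \ref{LemErgodic} and Theorem \ref{ThmStructure}(1), for large $N$ their towers cover $\Phi_n$ up to measure $\zeta/2$.

Fix such a vertex $w$, and put $R=R_w$. List its finite tiles in any order, and insert $k_j$ tiles $u$ before the $j$-th one. Here the $k_j$ are independent and uniform on $\{K,\dots,2K-1\}$. Put all unused tiles at the end.

The starting positions $s_1<\dots<s_R$ of the finite tiles are more than $Kh_u$ apart. Given $k_1,\dots,k_{j-1}$, the position $s_j$ is uniform on $K$ points of an interval shorter than $Kh_u$. So for a fixed $q$, the conditional probability that $s_j-q\in\{s_1,\dots,s_{j-1}\}$ is at most $1/K$. By Azuma's inequality, the probability that more than $2R/K$ pairs $i<j$ have $s_j-s_i=q$ is at most $\exp(-R/(2K^2))$. There are at most $2KHR$ possible values of $q$. If $R_0$ is large in terms of $K$ and $H$, we can thus choose the $k_j$ so that every difference occurs at most $2R/K$ times.

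If $y$ and $y+t$ lie in the $i$-th and $j$-th finite tiles, then $|s_j-s_i-t|<H$. Each pair $i<j$ accounts for at most $H$ positions $y$. Hence $\Omega_t$ contains at most $4H^2R_w/K$ floors of $X_w$. Since $p_wR_w\le\mu(\Phi_n\cap X_w)$, we get $\mu(\Omega_t)\le\zeta/2+4H^2\mu(\Phi_n)/K$. This is at most $\zeta$ if $K$ was chosen large enough.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{ThmMixing}, (b)$\Rightarrow$(a)]
(I) Enumerate $\M=\{\mu_1,\mu_2,\dots\}$. Choose a level $n_1\ge1$ in $\Nk$, and order the paths from $v_0$ to it arbitrarily. Suppose that $n_k$ has been chosen, together with a model at level $n_k$ for each probability measure $\mu_j$ with $j<k$. If $\mu_k$ exists and is a probability measure, give it the independent model at level $n_k$.

Take $n_{k+1}=N\in\Nk$ so large that the sets $W_N(\mu_j)$, $j\le k$, are disjoint, and that Proposition \ref{PropStep} or \ref{PropInfinite} applies to each of these measures with $n=n_k$ and $\zeta=2^{-k}$. The prescribed orders concern disjoint sets of vertices, so we may use them all. Order the other vertices of $V_N$ arbitrarily. Proposition \ref{PropStep} supplies the models for the next step.

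If $B$ is simple, all regular measures are finite and positive on every cylinder. In this case we use one vertex $v_*\in V_{n_k}$ for all the measures. Since $X_B$ carries a non-atomic measure, $f_{w,v_*}\ge2$ for all $w\in V_N$ when $N$ is large. So the remaining words can also be made to begin and end with $v_*$. Every maximal or minimal path then passes through the chosen vertex at each level $n_k$, and the order is proper.

(II) Let $\mu=\mu_j$ be a probability measure. For $k\ge j$, let $\omega^k_t$ be the laws of its model at level $n_k$. Let $\sigma^k_t$ be the law of $(\xi_{n_k}(x),\xi_{n_k}(T^tx))$ under $\mu$. The maps $\varphi_k:\A_{n_{k+1}}\to\A_{n_k}$ satisfy
\[
(\varphi_k\times\varphi_k)_*\sigma_t^{k+1}=\sigma_t^k,\qquad
\|(\varphi_k\times\varphi_k)_*\omega_t^{k+1}-\omega_t^k\|_1\le2^{-k}.
\]
Push-forward does not increase the $\ell^1$ norm. So for $l>k$,
\[
\|\sigma_t^k-\omega_t^k\|_1\le2^{1-k}+\|\sigma_t^l-\omega_t^l\|_1 .
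\]
Both $\sigma_t^l$ and $\omega_t^l$ give mass $p_w$ to each pair $((w,i),(w,i+t))$ with $i+t<h_w$. These pairs have total mass at least $1-t\beta_{n_l}$. Hence the last term tends to zero as $l\to\infty$ with $t$ fixed, and $\|\sigma_t^k-\omega_t^k\|_1\le2^{1-k}$ for every $t$. As $\omega_t^k\to p\otimes p$, we obtain
\[
\limsup_{t\to\infty}|\mu(A\cap T^{-t}A')-\mu(A)\mu(A')|\le2^{1-k}
\]
whenever $A$ and $A'$ are unions of cylinders of length $n_k$. Any two clopen sets have this form for all large $k$. Therefore $\mu$ is mixing.

(III) Let $\mu=\mu_j$ be infinite, and let $k\ge j$. Denote by $\Omega_t^l$ the set from Proposition \ref{PropInfinite} for the levels $n_l,n_{l+1}$. Let $t$ exceed all heights at level $n_k$. For a.e.\ $x$ there is $l\ge k$ such that $x,\dots,T^tx$ lies within one passage through a tower of level $n_{l+1}$, but not within one passage through a tower of level $n_l$. Hence
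\[
\mu(\Phi_{n_k}\cap T^{-t}\Phi_{n_k})\le\sum_{l\ge k}\mu(\Omega_t^l).
\]
The $l$-th term is at most $2^{-l}$, and it vanishes once $t$ exceeds all heights at level $n_{l+1}$. So the sum tends to zero as $t\to\infty$. Sets of finite measure are approximated by subsets of the $\Phi_{n_k}$, and thus $\mu$ is mixing.
\end{proof}

\section{Mixing on Finite Rank Diagrams}\label{SecFinite}

\begin{theorem}\label{ThmFinite}
Let $B$ have at most $d$ vertices at each level.

(1) A family of ergodic probability measures is made mixing by some order on some telescoping of $B$ if and only if $g_n(\mu)=1$ for all $n$ and all $\mu$ in the family, and $\liminf_n\sum_\mu\kappa_n(\mu)=0$.

(2) For any order, at most $d-1$ ergodic probability measures are mixing.

(3) For every $d\ge2$, there is a minimal Cantor system of topological rank $d$ with exactly $d-1$ ergodic probability measures, all of them mixing.
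\end{theorem}

\begin{proof}
(1) The family is finite, so this follows from Theorem \ref{ThmMixing} and (\ref{EqCompare}).

(2) Suppose that there are $d$ ergodic probability measures $\mu_j$. By Theorem \ref{ThmStructure}, for large $n$ the sets $W_n(\mu_j)$ are singletons covering $V_n$, and the $\mu_j$-measure of the corresponding tower tends to one. For some $j$ and infinitely many $n$, the vertex $v$ of $W_n(\mu_j)$ has the least height in $V_n$. For this measure $\beta_n\le1/h_v$, so $\lambda(v)\ge m(v)$ and $\kappa_n\ge m(v)^2\to1$. By (\ref{EqCompare}) and Proposition \ref{PropNecessary}, $\mu_j$ is not mixing.

(3) Put $q=d-1$ and label the vertices of each level $n\ge1$ by $0,1,\dots,q$. The vertex $i\ge1$ of level $n+1$ receives $a_n$ edges from $i$, $s_n$ edges from $0$, and one edge from each other vertex. The vertex $0$ receives one edge from every vertex. The vertices $i\ge1$ have a common height $H_n$, and the vertex $0$ has height $b_n$, where $H_1=b_1=1$ and
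\[
b_{n+1}=qH_n+b_n,\qquad H_{n+1}=(a_n+q-1)H_n+s_nb_n .
\]
If $\gcd(H_n,b_n)=1$, we can choose the residues of $a_n$ and $s_n$ modulo $b_{n+1}$ so that $H_{n+1}\equiv1\pmod{b_{n+1}}$. In these residue classes take $a_n\ge2^nb_{n+1}$ and $na_n\le s_n\le(n+1)a_n$. Then the heights are coprime at each level, $b_n/H_n\le2^{1-n}$, and
\[
1\le\frac{H_{n+1}}{a_nH_n}\le1+q2^{-n}+(n+1)2^{1-n}.
\]
The odometer measure on the vertical subdiagram through $i\ge1$ therefore has an extension of finite total mass $\lim H_n/(a_1\cdots a_{n-1})$. Normalizing, we obtain distinct ergodic measures $\mu_1,\dots,\mu_q$, and the $\mu_i$-measure of the $i$-th tower tends to one. The subdiagram of any further ergodic measure would eventually consist of the vertices $0$ alone. Such a measure would have an atom, which is impossible here because it is finite and all tail classes are infinite.

For $\mu_i$ we have, at level $n$, $p_i\le1/H_n$ and
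\[
p_0\ge(1-o(1))\,s_n/H_{n+1}\ge(1-o(1))\,n/H_n .
\]
Thus $\lambda(i)\to0$ and $\kappa_n\le\lambda(i)+1-m(i)\to0$. By Theorem \ref{ThmMixing}, a proper order on a telescoping makes all the $\mu_i$ mixing. By (2), the topological rank of the resulting system is not less than $d$.
\end{proof}

In rank two the criterion has an arithmetic meaning. Let $\alpha=[0;a_1,a_2,\dots]$ be irrational, let $q_n$ be the denominators of its convergents, and let $\theta_n=\|q_n\alpha\|$. We use two known facts. First, the Sturmian system of slope $\alpha$ is uniquely ergodic, the measures of its clopen sets generate $\Z+\alpha\Z$, and its diagram is equivalent under telescoping to the continued fraction diagram $B_\alpha$ (see \cite{DDM00}). At level $n\ge2$, the diagram $B_\alpha$ has heights $(q_n,q_{n-1})$, cylinder measures $(\theta_{n-1},\theta_n)$, and incidence matrix $\left(\begin{smallmatrix}a_{n+1}&1\\1&0\end{smallmatrix}\right)$. Second, proper orders on equivalent diagrams give strongly orbit equivalent systems \cite{GPS95}.

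\begin{corollary}\label{CorSturmian}
The Sturmian system of slope $\alpha$ is orbit equivalent to a mixing minimal Cantor system of topological rank two if and only if the partial quotients $a_n$ are unbounded. In that case the orbit equivalence can be taken strong.
\end{corollary}

\begin{proof}
Suppose that the $a_n$ are unbounded. Whenever $a=a_{n+1}\ge4$, put $b=\lfloor\sqrt a\rfloor$ and insert a new level into $B_\alpha$ according to
\[
\begin{pmatrix}a&1\\1&0\end{pmatrix}=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a-b&1\\1&0\end{pmatrix}.
\]
The new level has coprime heights $(q_{n+1}-bq_n,\,q_n)$ and cylinder measures $(\theta_n,\,b\theta_n+\theta_{n+1})$. Since $q_n\theta_n\le1/a$, at this level $\kappa\le\lambda(1)+m(2)\le1/b+(b+1)/a$. Theorem \ref{ThmMixing} now provides the required proper order.

Conversely, let the $a_n$ be bounded. Then $h|h\alpha-k|\ge c>0$ for all integers $h\ge1$ and $k$. Take a diagram with two vertices at each level which represents a system orbit equivalent to the Sturmian one. Its unique invariant measure has the same values on clopen sets. So the groups $\Z p_1+\Z p_2$ increase to $\Z+\alpha\Z$, and $p_1,p_2$ is a basis of this group at all large levels. Write $1=h_1p_1+h_2p_2$ and $\alpha=k_1p_1+k_2p_2$. Then $h_1k_2-h_2k_1=\pm1$, whence $|h_1\alpha-k_1|=p_2$ and $|h_2\alpha-k_2|=p_1$. Thus
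\[
\kappa_n\ge m(1)m(2)=(h_1p_2)(h_2p_1)\ge c^2,
\]
and the system is not mixing.
\end{proof}

\begin{example}\label{ExTelescoping}
Telescoping cannot be omitted from Theorem \ref{ThmMixing}, even when $\Nk$ contains every level. Take $a_n=n^2$ in the proof above, and let $B$ be the telescoping to the inserted levels. Then $g_n=1$ and $\kappa_n\to0$. Both heights $h$ of the $n$-th level satisfy $\|h\alpha\|\le(n+2)/q_{n+1}$, while the number of edges at that level grows polynomially in $n$. Fix any order on $B$, and let $y_n(x)$ be the floor of $x$ at level $n$. The difference $y_{n+1}-y_n$ is a sum of polynomially many heights of level $n$. Hence the functions $\exp(2\pi i\alpha y_n)$ converge uniformly. The limit is an eigenfunction with eigenvalue $e^{2\pi i\alpha}$. So no order on $B$ itself is mixing.
\end{example}

\section{Conclusion}

For ergodic measures on a Bratteli diagram of arbitrary rank, we have established the following.

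\begin{itemize}
\item Every finite or regular infinite measure is extended from a simple uniquely ergodic subdiagram. The subdiagrams of different measures are eventually disjoint.
\item Up to telescoping, there are exactly two obstructions to mixing of a probability measure: a common divisor of the heights, and a defect bounded away from zero. The first forces a rational eigenvalue and the second forces partial rigidity.
\item Regular infinite measures can always be made mixing.
\item The largest possible number of mixing probability measures in rank $d$ is $d-1$.
\end{itemize}

Two questions are left open. We have no criterion for orders on a fixed diagram that may not be telescoped; by Example \ref{ExTelescoping}, it would have to account for irrational eigenvalues. We also do not know whether Theorem \ref{ThmMixing} holds for uncountable families of measures.

\end{document}
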